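\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\M{\mathcal M}
\def\d{\mathrm d}
\def\ve{\varepsilon}

\begin{document}
\title{Sharp criteria for stability of nonlinear\\ regime-switching diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stability in probability of regime-switching diffusion processes whose linearization at the equilibrium vanishes. The switching may be state-dependent, on a finite or countable space, with unbounded rates. We show that the averaged system does not determine stability: fluctuations can stabilize an equilibrium which is unstable in every regime and on average. The threshold is explicit. It compares the radial growth rates of the averaged system with the Lyapunov exponents of the flow it induces on the sphere. Under a controllability condition on the noise, we obtain a necessary and sufficient criterion in every dimension when this flow is Morse--Smale, which is the generic case up to dimension three. We also locate the threshold for hyperbolic chaotic flows with one unstable direction, which covers all structurally stable flows in dimension four.
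\end{abstract}
\noindent AMS subject classification: 93E15, 60J60, 60J27, 37D20\\
\textbf{Keywords}: Regime-switching diffusions, Stability, State-dependent switching, Averaging, Lyapunov exponents

\section{Introduction}

A regime-switching diffusion process (\textbf{RSDP}) $(X_t,\Lambda_t)$ couples a stochastic differential equation for $X_t$ to a jump process $\Lambda_t$ which selects its coefficients. A basic question is how the separate regimes and the switching rates combine to make a common equilibrium stable or unstable; see \cite{KZY,MY,YZ}. For linearizable systems the Lyapunov exponents of the linear part are the natural tool \cite{BS,FS,Kh}. They all vanish when the drift has order $|x|^\gamma$ and the diffusion coefficient has order $|x|^\zeta$ with $\gamma,\zeta>1$.

Shao and Xi \cite[Theorem 2.8]{SX} gave one sufficient condition for stability and another for instability of such nonlinear systems. Nguyen and Yin \cite{NY} obtained criteria for countable state-dependent switching in terms of a common Lyapunov function. When the drift dominates, the explicit conditions of \cite{SX} force the averaged drift to point inward in all directions or outward in all directions. This excludes, for instance, every polynomial drift whose leading terms have even degree. The aim of this work is to find the exact threshold.

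Let $\bar b$ be the average of the leading terms of the drift. It is homogeneous, so it induces a flow on the unit sphere. An ergodic measure $\nu$ of this flow has a radial growth rate $a_\nu$, and we write $\kappa_\nu$ for the positive part of its top Lyapunov exponent. For $\gamma<2\zeta-1$ put $\alpha=\frac12\min\{\gamma-1,\,2\zeta-1-\gamma\}$. We prove the following.
\begin{itemize}
\item If $\kappa_\nu<\alpha a_\nu$ for some $\nu$, the origin is unstable in probability. No hypothesis on the flow, and no nondegeneracy of the noise, is needed (Theorem \ref{t-unst}).
\item For Morse--Smale flows and controllable noise, the origin is stable in probability \emph{if and only if} $\kappa_\nu\ge\alpha a_\nu$ on every equilibrium and closed orbit. Only sinks with $a_\nu=0$ are excluded (Theorem \ref{t-main}).
\item For hyperbolic chaotic flows with one unstable direction, the threshold is the same, except that $\kappa_\nu$ must be replaced by $0$ for the Sinai--Ruelle--Bowen (SRB) measure of each attractor (Theorem \ref{t-chaos}).
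\end{itemize}

To illustrate the criterion, consider the planar system
\begin{equation}\label{ex}
\dot x_1=x_1^2-x_2^2,\qquad \dot x_2=kx_1x_2+c_{\Lambda_t}x_1^2,
\end{equation}
where $(c_i)$ is not constant and has mean zero under the invariant law of $(\Lambda_t)$. The averaged system is unstable for every $k$, since it escapes along the positive $x_1$-axis. Yet the origin is asymptotically stable in probability for \eqref{ex} exactly when $k\ge3/2$, whatever the switching speed and the size of $(c_i)$; see Example \ref{e-1}. The mechanism is simple. At distance $r$ the switching turns the solution by an angle of order $r^{1/2}$. This angle is multiplied by $r^{-(k-1)}$ before the solution can reach distance one.

Several ingredients come from earlier work. For deterministic time-varying homogeneous systems, asymptotic stability of the average implies local asymptotic stability \cite{PA}. The new point here concerns unstable averages. Our Gaussian approximation is a quantitative form of Khasminskii's theorem on normal deviations \cite{Kh66}. Escape from a saddle in logarithmic time goes back to Kifer \cite{Ki}; see \cite{BG} for fast switching. Herzog and Mattingly \cite{HM} showed that noise prevents explosion of planar polynomial flows by pushing solutions off outgoing rays. Their rays lead to infinity. Ours start at the equilibrium, where the noise vanishes, and this causes the competition between $\kappa_\nu$ and $\alpha a_\nu$. The use of chain recurrence follows stochastic approximation theory \cite{Be}, and our pressure estimate adapts the volume estimates of \cite{BR,Yo}.

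Section 2 describes the fluctuations around the averaged system. Section 3 treats instability, and Section 4 contains the sharp criteria. Section 5 completes the picture with the easier range $\gamma\ge2\zeta-1$.

\section{The averaged system and its fluctuations}

Let $d\ge2$ and let $\M$ be finite or countable. We consider
\begin{gather*}
\d X_t=b(X_t,\Lambda_t)\d t+\sigma(X_t,\Lambda_t)\d B_t,\qquad X_t\in\R^d,\\
\p(\Lambda_{t+\delta}=j\mid\Lambda_t=i,X_t=x)=q_{ij}(x)\delta+o(\delta),\qquad j\ne i.
\end{gather*}
The coefficients vanish at $x=0$ and are locally Lipschitz uniformly in $i$, so $X_t$ never reaches $0$ from $x\neq0$. The matrix $Q(x)=(q_{ij}(x))$ is conservative with continuous entries. We assume that these data define a strong Markov process with finitely many switches in bounded time intervals. Its generator is $\mathscr A=L^{(i)}+Q(x)$, where $L^{(i)}$ is the diffusion generator in regime $i$. All statements are local, so the coefficients may be cut off outside a ball.

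The origin is \emph{stable in probability} if $\p_{x,i}(\sup_t|X_t|>\delta)\to0$ as $x\to0$, for all $\delta>0$ and $i$. It is \emph{asymptotically stable in probability} if also $\p_{x,i}(X_t\to0)\to1$. Below, $c$ and $C$ are positive constants which may change from line to line and do not depend on the regime.

\begin{itemize}
\item[(H2.1)] There are $\gamma,\zeta>1$, $\eta>0$ and $C^3$ maps $x\mapsto\hat b(x,\cdot)$, $x\mapsto\hat\sigma(x,\cdot)$ from $\R^d\setminus\{0\}$ into the bounded functions on $\M$, positively homogeneous of degrees $\gamma$ and $\zeta$. For small $x\ne0$ the map $x\mapsto b(x,\cdot)$ is $C^2$ in the same sense, and
\[|D^j(b-\hat b)|\le C|x|^{\gamma+\eta-j}\quad(j=0,1,2),\qquad|\sigma-\hat\sigma|\le C|x|^{\zeta+\eta}.\]
\item[(H2.2)] $Q=Q(0)$ is irreducible and nonexplosive, and its semigroup $P_t$ is strongly ergodic: $\sup_i\sum_j|P_t(i,j)-\mu_j|\to0$. Thus $G=\int_0^\infty(P_t-\mu)\d t$ is bounded on $\ell^\infty(\M)$ and $QGh=\mu(h)-h$. For small $x\neq0$, $R(x)=(Q(x)-Q)G$ is a bounded operator, of class $C^2$ in $x$, with $\|D^jR(x)\|\le C|x|^{\eta-j}$ for $j=0,1,2$.
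\item[(H2.3)] $\gamma<2\zeta-1$. We put $\alpha=\frac12\min\{\gamma-1,\,2\zeta-1-\gamma\}$.
\end{itemize}
If $\sigma=0$, take $\zeta$ large. Condition (H2.2) holds when $\M$ is finite, $Q$ is irreducible and the rates are $C^2$. It also allows unbounded rates, such as $q_{i,i+1}(x)=1+|x|^2$, $q_{i,i-1}(x)=i^2$. \emph{Conditions (H2.1)--(H2.3) are in force until the end of Section 4.}

Put $\bar b=\sum_i\mu_i\hat b(\cdot,i)$, and let $\phi_t$ be the flow of $g(x)=|x|^{1-\gamma}\bar b(x)$. This is a time change of the averaged system, and it commutes with dilations. In polar coordinates $x=r\theta$ it reads
\[\dot\theta=\bar b(\theta)-a(\theta)\theta,\qquad\dot r=a(\theta)r,\qquad a(\theta)=\langle\bar b(\theta),\theta\rangle.\]
We call the first equation the \emph{direction flow}. For an invariant probability measure $\nu$ of this flow let $a_\nu=\int a\,\d\nu$. For ergodic $\nu$ let
\[\kappa_\nu=\lim_{t\to\infty}\frac1t\int\log\|D\phi_t(\theta)\|\,\nu(\d\theta)-a_\nu .\]
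Since $D\phi_t(\theta)\theta=\phi_t\theta$, this is the positive part of the top Lyapunov exponent of the direction flow. For an equilibrium or closed orbit $O$ we write $a_O$ and $\kappa_O$. At an equilibrium $\theta$, $\kappa_O$ is the largest of $0$ and the numbers $\mathrm{Re}\,\lambda-a(\theta)$, where $\lambda$ runs over the eigenvalues of $D\bar b(\theta)$ on $\R^d/\R\theta$.

Let $\mathcal N(\theta)$ be the span of the directions of the dominant noise. These are the vectors $\hat b(\theta,i)-\bar b(\theta)$ if $2\alpha=\gamma-1$, the columns of the matrices $\hat\sigma(\theta,i)$ if $2\alpha=2\zeta-1-\gamma$, and both families if both equalities hold. Let $K$ be a compact invariant set of the direction flow.
\begin{itemize}
\item $K$ is \emph{inward} if $a_\nu<0$ for all invariant $\nu$ on $K$.
\item $K$ is \emph{excited} if, along each orbit $\theta(t)$ in $K$, no nonzero solution of $\dot u=-Dg(\theta(t))^*u$ is orthogonal to $\mathcal N(\theta(t))$ throughout a time interval. If $K=\{\theta\}$, we require this only of solutions orthogonal to $\theta$.
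\end{itemize}
A set on which $\mathcal N=\R^d$ is excited. At an equilibrium the condition is Kalman's rank condition: no proper $D\bar b(\theta)$-invariant subspace contains $\theta$ and $\mathcal N(\theta)$. Two regimes with no Brownian motion can satisfy it in any dimension.

For small $x$ put $\mu_x=\mu(I-R(x))^{-1}$ and $G_x=G(I-R(x))^{-1}$. Then
\[Q(x)G_xh=\mu_x(h)-h.\]
Let $f$ be the time-one map of $\tilde g(x)=|x|^{1-\gamma}\mu_x(b(x,\cdot))$. By (H2.1) and (H2.2),
\begin{equation}\label{f}
|D^j(f-\phi_1)(x)|\le C|x|^{1+\eta-j}\qquad(j=0,1).
\end{equation}
We sample the process as follows. Let $t_0=0$, and let $t_{n+1}$ be the first $t>t_n$ at which
\[\int_{t_n}^t|X_s|^{\gamma-1}\d s=1\qquad\text{or}\qquad\bigl|\log(|X_t|/|X_{t_n}|)\bigr|=2+\max|a|.\]
Put $x_n=X_{t_n}$ and $\theta_n=x_n/|x_n|$, and let $\mathcal F_n$ be the past at time $t_n$. The process $X$ stays within a fixed factor of $|x_n|$ on $[t_n,t_{n+1}]$, so it suffices to study $(x_n)$. While $x_n$ is small, define $\xi_{n+1}$ by
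\begin{equation}\label{chain}
x_{n+1}=f(x_n)+|x_n|^{1+\alpha}\xi_{n+1}.
\end{equation}

\begin{lem}\label{l-clt}
There is a $C^1$ family $\Gamma(\theta)$ of covariance matrices such that, for small $x_0=x\ne0$ and any initial regime,
\[\E|\xi_1|^2\le C,\qquad W_1\bigl(\mathrm{Law}(\xi_1),N(0,\Gamma(\theta_0))\bigr)\le C|x|^c,\]
where $W_1$ is the Wasserstein distance. On an excited set $K$ the matrix $\Gamma(\theta)$ is positive definite (on $\theta^\perp$ only, if $K=\{\theta\}$).
\end{lem}

\begin{proof}
\emph{Step 1: correctors.} Let $r=|x|$, $\ve_1=r^{\gamma-1}$ and $\ve_2=r^{2\zeta-1-\gamma}$. The larger of $\ve_1,\ve_2$ is $r^{2\alpha}$. Run $(X/r,\Lambda)$ with the clock $\int|X|^{\gamma-1}$, call the first component $y_t$, and stop at the time $\tau\le1$ corresponding to $t_1$. Then $y$ stays in a fixed annulus, and the generator is
\[\mathcal L=|y|^{1-\gamma}\Bigl\{b_r\cdot\nabla+\frac{\ve_2}2\mathrm{tr}(\sigma_r\sigma_r^*\nabla^2)+\frac1{\ve_1}Q(ry)\Bigr\},\]
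where $b_r(y,i)=r^{-\gamma}b(ry,i)$ and $\sigma_r(y,i)=r^{-\zeta}\sigma(ry,i)$. We write $O_2(\cdot)$ for a process whose supremum over $[0,\tau]$ has the given order in $L^2$.

Let $h(y,i)$ have bounded $C^2$ norm. Put $k=G_{ry}h$ and $\tilde h=h-\mu_{ry}(h)$, and let $M^k$ be the martingale part of $k$ along the process. We have $\ve_1\mathcal Lk=-|y|^{1-\gamma}\tilde h+O(\ve_1)$. It\^o's formula for $k$ and the product rule for $k^2$ give
\begin{gather}
\int_0^t|y|^{1-\gamma}\tilde h\,\d s=\ve_1M^k_t+O(\ve_1),\label{cor1}\\
\ve_1[M^k]_t=2\int_0^t|y|^{1-\gamma}k\tilde h\,\d s-2\ve_1\int_0^tk_-\,\d M^k+O(\ve_1).\label{cor2}
\end{gather}
Hence $\E[M^k]_\tau\le C/\ve_1$, and both $\ve_1M^k$ and $\ve_1\int k_-\d M^k$ are $O_2(\sqrt{\ve_1})$. No bound on the rates is used here.

\emph{Step 2: the bracket.} Apply \eqref{cor1} to $h=b_r$, with $w=G_{ry}b_r$. We get
\[y_t=\theta_0+\int_0^tr^{-1}\tilde g(ry_s)\d s+M_t+O(\ve_1),\qquad M=N+\ve_1M^w,\]
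where $N$ is the Brownian integral in $y$. The jumps of $M$ are $O(\ve_1)$, and $[N,\ve_1M^w]=O(\ve_1\ve_2)$. By \eqref{cor2} and polarization,
\[[M]_t=\int_0^t|y|^{1-\gamma}\bigl\{\ve_2\sigma_r\sigma_r^*+\ve_1(w\tilde b_r^*+\tilde b_rw^*)\bigr\}\d s+O_2(r^{2\alpha+c}).\]
Replace the coefficients by their homogeneous limits, and then average them using \eqref{cor1}. This gives
\begin{equation}\label{br}
[M]_t=r^{2\alpha}\int_0^tS(y_s)\d s+O_2(r^{2\alpha+c}).
\end{equation}
Here, with $\hat w=G\hat b$,
\[|y|^{\gamma-1}S(y)=\mathbf 1_{\{2\alpha=2\zeta-1-\gamma\}}\,\mu(\hat\sigma\hat\sigma^*)+\mathbf 1_{\{2\alpha=\gamma-1\}}\,\mu\bigl(\hat w(\hat b-\bar b)^*+(\hat b-\bar b)\hat w^*\bigr).\]
The same product rule for the stationary $Q$-chain shows that, for $k=Gh$,
\[2\mu\bigl(k(h-\mu(h))\bigr)=\sum_{i\ne j}\mu_iq_{ij}(0)(k_j-k_i)^2.\]
This vanishes only for constant $h$. So $S(y)\ge0$, and its kernel is $\mathcal N(y/|y|)^\perp$.

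\emph{Step 3: linearization.} Let $\bar y$ solve $\dot{\bar y}=r^{-1}\tilde g(r\bar y)$ with $\bar y_0=\theta_0$, so that $\xi_1=r^{-\alpha}(y_\tau-\bar y_1)$. Gronwall's lemma gives $y-\bar y=O_2(r^\alpha)$. Hence $\p(\tau<1)\le Cr^{2\alpha}$ and $\E|\xi_1|^2\le C$. Put
\[\Phi_t=D\phi_{1-t}(\phi_t\theta_0),\quad m_t=r^{-\alpha}\int_0^t\Phi_s\,\d M_s,\quad\Gamma(\theta_0)=\int_0^1\Phi_tS(\phi_t\theta_0)\Phi_t^*\,\d t.\]
Taylor's formula and variation of constants give $\E|\xi_1-m_\tau|\le Cr^c$. Integration by parts in \eqref{br} gives $\E\|[m]_\tau-\Gamma(\theta_0)\|\le Cr^c$. The jumps of $m$ are $O(r^\alpha)$. Since $t\mapsto\Phi_t^*u$ solves the adjoint equation, the assertion about excited sets follows.

\emph{Step 4: normal approximation.} Let $F$ be $1$-Lipschitz with $F(0)=0$. Put $U(y,\Sigma)=\E F(y+\Sigma^{1/2}\omega)$, with $\omega$ standard Gaussian. Then $\partial_\Sigma U=\frac12D_y^2U$, and $|D^j_yU|\le C\delta^{(1-j)/2}$ when $\Sigma\ge\delta I/2$. Take $\delta=r^{c'}$ with $c'$ small, and write $\Gamma=\Gamma(\theta_0)$.

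Apply It\^o's formula to $U(m_t,\Gamma+2\delta I-[m]_t)$, stopped when $[m]_t\le\Gamma+\delta I$ first fails. The second-order terms cancel. The jumps leave an error of at most $C\delta^{-3/2}\sum|\Delta m|^3\le C\delta^{-3/2}r^\alpha$. Outside an event of probability $Cr^c/\delta$, we have $\|[m]_\tau-\Gamma\|\le\delta$, so no stopping occurs and the final covariance is at most $3\delta I$. Therefore
\[|\E F(m_\tau)-\E F(\Gamma^{1/2}\omega)|\le C\bigl(\delta^{1/2}+\delta^{-3/2}r^\alpha+(r^c/\delta)^{1/2}\bigr).\]
Kantorovich duality completes the proof.
\end{proof}

After enlarging the probability space and the filtration, we therefore have standard Gaussian vectors $\omega_{n+1}$, independent of $\mathcal F_n$ and $\mathcal F_{n+1}$-measurable, with
\begin{equation}\label{coup}
\E\bigl[|\xi_{n+1}-\Gamma(\theta_n)^{1/2}\omega_{n+1}|\bigm|\mathcal F_n\bigr]\le C|x_n|^c.
\end{equation}
Call the step from $x_n$ \emph{good} if $|\xi_{n+1}|\le|x_n|^{-\alpha/2}$. It is bad with conditional probability at most $C|x_n|^\alpha$. A good step satisfies $|x_{n+1}-\phi_1x_n|\le C|x_n|^{1+c}$.

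Call a compact invariant set \emph{harmless} if it has a neighborhood $V$ in the sphere with the following property. Let $\tau_V=\min\{n:\theta_n\notin V\}$. For each $\delta>0$, with probability tending to $1$ as $x_0\to0$, uniformly in $\theta_0\in V$ and in the regime:
\begin{itemize}
\item all steps before $\tau_V$ are good, and $|x_n|\le\delta$ for $n\le\tau_V$;
\item $x_n\to0$ if $\tau_V=\infty$.
\end{itemize}
Any smaller neighborhood then has the same property.

Recall that $\theta$ is \emph{chain recurrent} if arbitrarily accurate pseudo-orbits of the time-one map of the direction flow lead from $\theta$ back to $\theta$. This agrees with the usual definition for flows \cite{Hu}. Let $\mathcal R$ be the set of such points.

\begin{lem}\label{l-glue}
Inward sets are harmless. If $\mathcal R$ is a finite disjoint union of harmless sets, then the origin is asymptotically stable in probability.
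\end{lem}

\begin{proof}
If $K$ is inward, the Krylov--Bogolyubov argument gives $n_1$ with $\log|\phi_{n_1}\theta|\le-2$ on $K$. So $|x_n|\le Ce^{-n/n_1}|x_0|$ along good steps with directions near $K$. A first bad step before $\tau_V$ thus has probability at most $C|x_0|^\alpha$. This proves the first assertion.

For the second, choose disjoint open neighborhoods $V_j$ of the harmless sets, so small that a good step near $0$ cannot pass directly from one to another. There are $\delta_0$ and $N_0$ such that any sequence of good steps in $\{|x|\le\delta_0\}$ has at most $N_0$ directions outside $\bigcup V_j$. Otherwise arbitrarily accurate pseudo-orbits would have two arbitrarily close points in the compact complement, and a limit point would be chain recurrent.

Cut the path at stopping times into pieces, each either a complete stay in one $V_j$ or a single step from outside $\bigcup V_j$. As long as the steps are good and $|x_n|\le\delta_0$, there are at most $J=2N_0+1$ pieces.

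Fix $p>0$ and decrease $\delta_0$ at will. Choose $\delta_0>\delta_1>\dots>\delta_J$ so that a piece starting below $\delta_l$ has, with probability at least $1-p$, only good steps, stays below $\delta_{l-1}$, and tends to $0$ if it is infinite. Let $|x_0|\le\delta_J$. By the strong Markov property, with probability at least $1-Jp$ the whole path stays below $\delta_0$ and its last piece tends to $0$.
\end{proof}

\section{Lyapunov exponents and instability of \textbf{RSDP}}

\begin{thm}\label{t-unst}
If $\kappa_\nu<\alpha a_\nu$ for some ergodic measure $\nu$ of the direction flow, then the origin is unstable in probability.
\end{thm}

\begin{proof}
Write $a=a_\nu>0$. Take a $\nu$-typical point $\theta$, and for $n\le0$ put $y_n=\phi_n\theta$ and $A_n=D\phi_1(y_n)$. Then $|y_n|=e^{an+o(|n|)}$. Let $A(n,k)$ be the propagator of $(A_n)$. Its top Lyapunov exponent is $a+\kappa_\nu$.

We use the tempered form of Oseledets' theorem \cite{BP}. If $p$ is not an exponent, there are invariant projections $\Pi_k$ such that, for each $\epsilon>0$, the norms of $A(n,k)\Pi_k$ for $n\ge k$ and of $A(n,k)(I-\Pi_k)$ for $n\le k$ are at most $C_\epsilon e^{p(n-k)+\epsilon|k|}$. Consequently, if $|h_k|\le e^{(p+c)k}$ for $k<0$, then
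\begin{equation}\label{green}
u_n=\sum_{k<n}A(n,k+1)\Pi_{k+1}h_k-\sum_{n\le k<0}A(n,k+1)(I-\Pi_{k+1})h_k
\end{equation}
solves $u_{n+1}=A_nu_n+h_n$ and satisfies $|u_n|\le Ce^{pn}$. If $p>a+\kappa_\nu$, then $\Pi_k=I$.

We first find an orbit of $f$ coming out of the origin. Choose $p\in(a,(1+\eta)a)$ which is not an exponent, and let $\varrho>0$ be small. The sequence $\bar x_n=\varrho(y_n+u_n)$ is an orbit of $f$ if $u_{n+1}=A_nu_n+h_n(u_n)$, where
\[h_n(u)=\varrho^{-1}f(\varrho(y_n+u))-y_{n+1}-A_nu.\]
On the ball $\sup_ne^{-pn}|u_n|\le\varrho^{\eta/2}$, estimate \eqref{f} gives
\[|h_n(0)|\le C\varrho^\eta e^{(p+c)n},\qquad\|Dh_n\|\le C\varrho^{\eta/2}e^{cn}.\]
So \eqref{green} defines a contraction of this ball when $\varrho$ is small. Its fixed point gives the orbit.

Next choose $\alpha'\in(0,\alpha)$ and $q$ with $a+\kappa_\nu<q<(1+\alpha')a$. Start the chain at $\bar x_{-N}$ in any regime, and number its steps from $-N$ to $0$. We claim that, as long as $|\xi_{k+1}|\le|x_k|^{\alpha'-\alpha}$,
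\begin{equation}\label{track}
|x_n-\bar x_n|\le\varrho^{1+\alpha'/2}e^{qn}.
\end{equation}
Suppose this holds for the indices $k<n$. Then $\|Df-A_k\|\le C\varrho^ce^{ck}$ on the segment from $\bar x_k$ to $x_k$. Hence $x_{k+1}-\bar x_{k+1}=A_k(x_k-\bar x_k)+h_k$ with
\[|h_k|\le C\varrho^ce^{ck}|x_k-\bar x_k|+C(\varrho|y_k|)^{1+\alpha'}\le C\varrho^{1+\alpha'/2+c}e^{(q+c)k}.\]
Formula \eqref{green} with $p=q$ yields \eqref{track} for $n$, provided $\varrho$ is small independently of $N$.

By Lemma \ref{l-clt}, the condition on $\xi$ fails at some step with probability at most $C\sum_{k<0}(\varrho|y_k|)^{2(\alpha-\alpha')}$, which is less than $1/2$ for small $\varrho$. So from the points $\bar x_{-N}\to0$ the process reaches $\{|x|\ge\varrho/2\}$ with probability at least $1/2$.
\end{proof}

\section{Sharp criteria for stability of \textbf{RSDP}}

\subsection{Equilibria and closed orbits}

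The next lemma includes the case of equality. Its proof shows that two independent continuations of one path separate before either can travel far along $O$.

\begin{lem}\label{l-orbit}
Let $O$ be an excited hyperbolic equilibrium or closed orbit of the direction flow. If $\kappa_O>0$ and $\kappa_O\ge\alpha a_O\ge0$, then $O$ is harmless.
\end{lem}

\begin{proof}
Write $a=a_O$ and $\kappa=\kappa_O$.

\emph{Step 1: coordinates.} Let $O$ be a closed orbit, $\theta\in O$ and $p(t)=e^{-at}\phi_t\theta$. The propagator $e^{-at}D\phi_t(\theta)$ has the periodic solutions $p$ and $\dot p$. Its other Floquet multipliers are off the unit circle. Floquet's theorem gives a hyperbolic real matrix $A$ of spectral radius $e^\kappa$, and a periodic $C^2$ matrix function $P$ whose columns complete $p,\dot p$ to a basis, such that $D\phi_1(p(t))P(t)=e^aP(t+1)A$.

On the universal cover of a conical neighborhood of $O$ we use the coordinates
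\[Z=(z,\varphi,s)\longmapsto e^s(p(\varphi)+P(\varphi)z).\]
For an equilibrium the same construction works with constant $p$ and $P$ and without $\varphi$. Put $v=(\varphi,s)$, $v_*=(1,a)$ and $\mathbf A=\mathrm{diag}(A,I)$. By \eqref{f} and \eqref{chain}, a good step has the form
\begin{equation}\label{Z}
Z_{n+1}=\mathbf AZ_n+(0,v_*)+H(Z_n)+e^{\alpha s_n}\bigl\{B(\varphi_n)+O(|z_n|+|x_n|^c)\bigr\}\xi_{n+1},
\end{equation}
where $|H|\le C(|z|^2+e^{\eta s})$ and $\|DH\|\le C(|z|+e^{\eta s})$. The periodic matrix $B(\varphi)$ is a positive multiple of the inverse derivative of the coordinate map at $(0,\varphi+1,a)$. Since $O$ is excited, the $z$-block of $B\Gamma B^*$ is uniformly positive definite along $O$.

\emph{Step 2: paths which stay near $O$.} Fix a small neighborhood $V$ of $O$ and a small $\delta_0$. Let $\mathcal E_L$ be the event that the first $L$ steps are good, and $\theta_n\in V$, $|x_n|\le\delta_0$ for $n\le L$. On $\mathcal E_L$ we have
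\begin{equation}\label{lev}
|x_n|\le Ce^{-c(L-n)}.
\end{equation}
If $a>0$, this holds for every $L$, because $s_n$ grows by at least $a/2$ per step. If $a=0$, we only use $L=\lfloor(3\alpha/\kappa)\log(1/|x_0|)\rfloor$. Then $s_n$ changes by at most $\kappa/(6\alpha)$ per step, so $|x_n|\le C|x_0|^{1/2}$, which implies \eqref{lev}.

The $z$-component of \eqref{Z} and the hyperbolicity of $A$ give, for some $\lambda<1$,
\[|z_n|\le C\lambda^{\min(n,L-n)}+C\sum_{k<L}\lambda^{|n-k|}\bigl(|z_k|^2+|x_k|^c\bigr).\]
Multiply by $e^{c'\min(n,L-n)}$ with $c'$ small and take the maximum over $n$. The quadratic term is absorbed because $V$ is small. Using \eqref{Z} again, we get
\begin{equation}\label{near}
|z_n|+|v_{n+1}-v_n-v_*|\le Ce^{-c\min(n,L-n)}\qquad(n<L).
\end{equation}
In particular $|v_n-v_0-nv_*|\le C$, and $|x_n|\asymp|x_0|e^{an}$.

If $a>0$, now fix a small $\delta$ and take $L=\lfloor a^{-1}\log(\delta/|x_0|)\rfloor$. Up to time $L\wedge\tau_V$, good steps keep $|x_n|\le C\delta e^{-a(L-n)}$, and a first bad step has probability at most $C\delta^\alpha$. If $a=0$, the corresponding bounds are $C|x_0|^{1/2}$ and $CL|x_0|^{\alpha/2}$. In both cases it remains to show that $\p(\mathcal E_L)\to0$ as $x_0\to0$, uniformly in $\theta_0$ and the regime.

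\emph{Step 3: two continuations.} Suppose $\p(\mathcal E_L)\ge\beta>0$ for arbitrarily small $x_0$. Let $L_0=\lfloor L/2\rfloor$, and fix a history up to time $L_0$ given which $\mathcal E_L$ has probability at least $\beta$. Continue it by two independent copies $Z,Z'$, with Gaussian vectors $\omega,\omega'$ as in \eqref{coup}. The event $\mathcal E$ that both copies realize $\mathcal E_L$ has probability at least $\beta^2$.

Fix a large integer $m$ and put $N=L-m$. For $L_0\le n\le N$ define
\[v_n^\circ=(\varphi_n^\circ,s_n^\circ)=v_{L_0}+(n-L_0)v_*,\qquad\epsilon_n=e^{\alpha s_n^\circ},\qquad d_n=Ce^{-c(L-n)}.\]
By \eqref{near}, on $\mathcal E$ both copies are within $d_n$ of $(0,v_n^\circ)$. Let $B_n$ be the deterministic value of $B\Gamma^{1/2}$ at the phase $\varphi_n^\circ$, and let $\Delta_n=Z_n-Z_n'$. The matrix square root is $\frac12$-H\"older. So \eqref{coup}, \eqref{Z} and \eqref{lev} give on $\mathcal E$, after decreasing $c$,
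\[\Delta_{n+1}=(\mathbf A+E_n)\Delta_n+\epsilon_nB_n(\omega_{n+1}-\omega'_{n+1})+\epsilon_ne_n,\qquad\Delta_{L_0}=0,\]
with $\|E_n\|\le d_n$, $\E[|e_n|;\mathcal E]\le d_n$ and $|\Delta_N|\le C$. Let $D_n$ be the Gaussian solution of this recursion with $E_n=0$ and $e_n=0$.

By the Jordan form, $\|A^n\|\asymp\|\mathbf A^n\|\asymp\pi_n:=(1+n)^ke^{\kappa n}$ for some integer $k\geq0$. Note that $\pi_j\pi_l\le(1+j)^k\pi_{j+l}$. Put
\[\Sigma_j^2=\sum_{L_0\le n<j}\epsilon_n^2\pi_{j-1-n}^2,\qquad h_m=\sum_{l\ge m}(1+l)^kd_{L-l}=C\sum_{l\ge m}(1+l)^ke^{-cl}.\]
Then $h_m\to0$ as $m\to\infty$, and $\E|D_j|\le C\Sigma_j$. By the last sentence of Step 1, some $z$-coordinate of $D_N$ has variance at least $c\Sigma_N^2$. Hence
\begin{equation}\label{anti}
\p(|D_N|\le\Sigma_N/T)\le C/T\qquad(T>0).
\end{equation}

Let $\Pi_j=(\mathbf A+E_{N-1})\cdots(\mathbf A+E_j)$. The identity
\[\Pi_j=\mathbf A^{N-j}+\sum_{j\le l<N}\Pi_{l+1}E_l\mathbf A^{l-j}\]
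shows that $\max_j\|\Pi_j\|/\pi_{N-j}\le C+Ch_m\max_j\|\Pi_j\|/\pi_{N-j}$. So $\|\Pi_j\|\le C\pi_{N-j}$ for large $m$. Since $\Delta_N-D_N=\sum_j\Pi_{j+1}(E_jD_j+\epsilon_je_j)$, we obtain
\begin{equation}\label{err}
\E[|\Delta_N-D_N|;\mathcal E]\le C\sum_{L_0\le j<N}d_j\pi_{N-1-j}(\Sigma_j+\epsilon_j)\le Ch_m\Sigma_N.
\end{equation}

Finally, $\Sigma_N\to\infty$ as $x_0\to0$ with $m$ fixed. If $a>0$, then $\epsilon_n\asymp\delta^\alpha e^{-\alpha a(L-n)}$. As $\kappa\ge\alpha a$, each of the $N-L_0$ terms of $\Sigma_N^2$ is bounded below by a positive constant depending only on $\delta$ and $m$. If $a=0$, the first term gives $\Sigma_N\ge c|x_0|^\alpha e^{\kappa(L/2-m)}\ge ce^{-\kappa m}|x_0|^{-\alpha/2}$.

Thus for small $x_0$ we have $|\Delta_N|\le\Sigma_N/(2T)$ on $\mathcal E$. Now \eqref{anti} and \eqref{err} give $\beta^2\le C/T+CTh_m$. Choosing first $T$ and then $m$ large yields a contradiction.
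\end{proof}

\begin{thm}\label{t-main}
Suppose that $\mathcal R$ is the disjoint union of an inward set, possibly empty, and finitely many excited hyperbolic equilibria and closed orbits $O_1,\dots,O_l$. Suppose that no $O_j$ has $a_{O_j}=\kappa_{O_j}=0$. Then the following are equivalent.
\begin{itemize}
\item[\rm(i)] The origin is stable in probability.
\item[\rm(ii)] The origin is asymptotically stable in probability.
\item[\rm(iii)] $\kappa_{O_j}\ge\alpha\,a_{O_j}$ for every $j$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Theorem \ref{t-unst}. Under (iii), each $O_j$ is either inward or satisfies the assumptions of Lemma \ref{l-orbit}. Lemma \ref{l-glue} then gives (ii).
\end{proof}

\begin{rem}
For a Morse--Smale flow, $\mathcal R$ consists of finitely many hyperbolic equilibria and closed orbits. By Peixoto's theorem \cite{Pe}, such direction flows are open and dense when $d\le3$. In every dimension, $\mathcal R$ has this form when $\bar b=\nabla U$ and the homogeneous function $U$ is Morse on the sphere. If the averaged system is asymptotically stable, then $\mathcal R$ is inward and the theorem applies with $l=0$.
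\end{rem}

In the plane no hyperbolicity or finiteness assumption is needed. Write the direction flow as $\dot\vartheta=F(\vartheta)$.

\begin{cor}\label{c-plane}
Let $d=2$ and let $\bar b$ have no zero on the unit circle.
\begin{itemize}
\item[\rm(i)] Suppose that $F$ has zeros, and that $\mathcal N(\theta)\not\subset\R\theta$ at those with $a>0$. The origin is stable in probability if and only if $F'\ge\alpha a$ at every zero of $F$ with $a>0$. It is then asymptotically stable in probability.
\item[\rm(ii)] If $F$ has no zero, the origin is asymptotically stable in probability when $\int_0^{2\pi}a/|F|\,\d\vartheta<0$, and unstable in probability when this integral is positive.
\end{itemize}
\end{cor}

\begin{proof}
Both instability statements follow from Theorem \ref{t-unst}. In (i), $a\ne0$ at the zeros of $F$, so those with $a>0$ form a compact set. Under the stated inequality they are hyperbolic sources. Hence they are finitely many and isolated in $\mathcal R$. Every invariant measure is carried by the zeros of $F$, so the rest of $\mathcal R$ is inward. In (ii), a negative integral means that the circle is inward. Apply Theorem \ref{t-main}.
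\end{proof}

\begin{exam}\label{e-1}
Consider \eqref{ex} with any switching satisfying (H2.2), and with $(c_i)$ bounded, not constant, and $\sum\mu_ic_i=0$. Here $\alpha=1/2$ and
\[F(\vartheta)=\sin\vartheta\,\bigl((k-1)\cos^2\vartheta+\sin^2\vartheta\bigr),\qquad a(0)=1,\qquad a(\pi)=-1.\]
The equilibrium $\vartheta=0$ is excited, and $F'(0)=k-1$. So the origin is unstable in probability for $k<3/2$ by Theorem \ref{t-unst}. It is asymptotically stable in probability for $k\ge3/2$ by Corollary \ref{c-plane}.

If $\sup|c_i|<k$, every regime and every convex combination of regimes is unstable. Indeed, each is a planar quadratic field with an isolated zero, and such a field has an outgoing ray. Adding the noise $|X_t|^\zeta\d B_t$ leaves the threshold unchanged for $\zeta\ge2$, and lowers it to $k=\zeta-1/2$ for $3/2<\zeta<2$.
\end{exam}

\subsection{Chaotic direction flows}

A \emph{basic set} here means a compact, transitive, locally maximal hyperbolic set of the direction flow, without equilibria, in which closed orbits are dense, and which is not a single orbit. Let $K$ be a basic set with $\dim E^u=1$. Then $\nu\mapsto\kappa_\nu$ extends to invariant measures on $K$ as the integral of a continuous function.

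We use the following results of Bowen and Ruelle \cite{BR}. The entropy $h(\nu)$ is upper semicontinuous on $K$ and satisfies $h(\nu)\le\kappa_\nu$. Equality holds only if $K$ is an attractor and $\nu$ is its SRB measure $\nu_K$. The pressure
\[P(t)=\max_\nu\{h(\nu)-\kappa_\nu+ta_\nu\}\]
bounds the exponential growth rate of the corresponding sums over separated sets. By upper semicontinuity, $P(t)<0$ for small $t>0$ if $K$ is not an attractor, or is one with $a_{\nu_K}<0$. Likewise $P(t)<0$ for small $t<0$ if $K$ is an attractor with $a_{\nu_K}>0$.

\begin{lem}\label{l-basic}
Let $K$ be an excited basic set with $\dim E^u=1$.
\begin{itemize}
\item[\rm(i)] Suppose that $\kappa_\nu>\alpha a_\nu$ for all ergodic $\nu$ on $K$, and that $a_{\nu_K}<0$ if $K$ is an attractor. Then $K$ is harmless.
\item[\rm(ii)] If $K$ is an attractor and $a_{\nu_K}>0$, the origin is unstable in probability.
\end{itemize}
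\end{lem}

\begin{proof}
\emph{Step 1: reduction to random maps.} Let $\chi$ be a smooth compactly supported function equal to $1$ on the unit ball. For small $x$ with direction near $K$, put
\[f_\omega(x)=f(x)+|x|^{1+\alpha}\chi(|x|^{\alpha/2}\omega)\,\Gamma(x/|x|)^{1/2}\omega.\]
In the metric $|\d x|/|x|$, these maps converge to $\phi_1$ in $C^1$ as $x\to0$, uniformly in $\omega$. Let $\hat x_0=x_0$ and $\hat x_{n+1}=f_{\hat\omega_{n+1}}(\hat x_n)$, with independent standard Gaussian $\hat\omega_n$. Let $\hat\tau$ be the first $n$ at which $|\hat x_n|>\delta$ or the direction of $\hat x_n$ leaves a neighborhood $\hat V$ of $K$. Both $\delta$ and $\hat V$ are chosen in Step 2.

For some $c_1\in(0,\alpha]$ the two chains can be coupled so that, for $n<\hat\tau$, the step from $x_n$ is good and
\begin{equation}\label{couple}
|x_{n+1}-\hat x_{n+1}|\le|x_n|^{1+\alpha+c_1},
\end{equation}
except that this may first fail at step $n$ with conditional probability at most $C|\hat x_n|^{c_1}$.

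Indeed, by \eqref{coup} and Markov's inequality, outside an event of that probability $x_{n+1}$ is within $|x_n|^{1+\alpha+c_1}$ of a Gaussian vector with mean $f(x_n)$ and covariance $|x_n|^{2+2\alpha}\Gamma(\theta_n)$. The matrix $\Gamma$ is uniformly positive definite near $K$, and \eqref{couple} holds at the previous step. So this Gaussian law is within $C|\hat x_n|^{c_1}$ in total variation of the law of $f_{\hat\omega}(\hat x_n)$. A maximal coupling completes the step.

\emph{Step 2: an estimate on curves.} In the metric $|\d x|/|x|$, the map $\phi_1$ has over $K$ an expanded invariant line, which projects onto $E^u$. It dominates an invariant complement formed by the radial, flow and stable directions. Take an adapted dilation-invariant metric, in which expansion and domination hold in one step. Let $\lambda^u(\theta)\ge\lambda_0>0$ be the logarithmic expansion of this line, and let $\psi(\theta)=\log|\phi_1\theta|$. Write $S_n$ for Birkhoff sums of the time-one map on $K$.

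Fix $|t|\le1$ with $P(t)<0$, and a small $\epsilon$ with $P(t)<-4\epsilon$. Choose a narrow cone field around the expanded line, and then $\ell$ and $\delta$ small. We arrange that the following hold for all $\omega$, whenever $|x|\le\sqrt\delta$ and $x/|x|$ is within $\sqrt\ell$ of a point $\theta\in K$.
\begin{itemize}
\item[(a)] $Df_\omega(x)$ preserves the cone field, and the logarithmic expansion of each cone vector is within $\epsilon$ of $\lambda^u(\theta)$.
\item[(b)] $\log(|f_\omega(x)|/|x|)$ is within $\epsilon$ of $\psi(\theta)$.
\item[(c)] A cone curve through $x$ of length at most $\sqrt\ell$ has length at most $C_0$ times the distance between the directions of its endpoints. Here $C_0$ does not depend on $\ell$.
\end{itemize}
For large $n_0$, a maximal $(n_0,\ell)$-separated set $\mathcal Y\subset K$ satisfies
\begin{equation}\label{press}
\sum_{y\in\mathcal Y}e^{S_{n_0}(t\psi-\lambda^u)(y)}\le e^{-4\epsilon n_0}.
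\end{equation}
Now take $\hat V$ small and decrease $\delta$. Then the directions in any block of $n_0$ steps starting before $\hat\tau$ stay within $2\ell$ of the orbit of some $y\in\mathcal Y$. So a path is coded, until $\hat\tau$, by a word in $\mathcal Y$.

We claim that, for every cone curve $W$ of length at most $\ell$ and every fixed sequence of maps $f_\omega$,
\begin{equation}\label{curve}
\int_W\bigl(|\hat x_n|/|\hat x_0|\bigr)^t\,\mathbf 1_{\{n<\hat\tau\}}\,\d l(\hat x_0)\le Ce^{-2\epsilon n}.
\end{equation}
It suffices to take $n=kn_0$. Two points of $W$ with the same word $y_1\dots y_k$ have directions within $4\ell$ of each other up to time $n$. By induction using (a) and (c), all images of the arc between them have length at most $C\ell\le\sqrt\ell/2$. By (a), the points with this word therefore fill a length of at most $C\exp(\epsilon n-\sum_jS_{n_0}\lambda^u(y_j))$. By (b), the integrand there is at most $\exp(\epsilon n+t\sum_jS_{n_0}\psi(y_j))$. Summing over words and using \eqref{press} proves \eqref{curve}.

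The first step supplies a curve. Choose a unit vector $u$ such that $\Gamma(\theta_0)^{1/2}u$ lies on the axis of the cone at $f(x_0)$. Condition on $\hat\omega_2,\hat\omega_3,\dots$ and on the component of $\hat\omega_1$ orthogonal to $u$. Discard the event $\{|\hat\omega_1|>R\}$, whose probability is small for large $R$. Then $\hat x_1$ lies on a cone segment $W_1$ of length $|W_1|\asymp|x_0|^\alpha$, with density at most $C|x_0|^{-\alpha}$. These constants depend on $R$.

\emph{Step 3: proof of (i).} Take $t\in(0,c_1]$ with $P(t)<0$. By compactness there is $\alpha_1>\alpha$ with $\min_\nu(\kappa_\nu-\alpha_1a_\nu)>0$. For small $\epsilon$ we may choose $n_0$ in Step 2 so that also
\begin{equation}\label{race}
S_{n_0}(\lambda^u-\alpha_1\psi)\ge(1+\alpha_1)\epsilon n_0\quad\text{on }K.
\end{equation}
Let $W_n$ be the images of $W_1$. Let $T$ be the first $n$ such that $|W_n|\ge\ell$, or $\hat\tau\le n$ for all points of $W_1$. By (a), $T\le(2\alpha/\lambda_0)\log(1/|x_0|)+C$.

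Until time $T$ the whole curve follows the word of one surviving point. Hence (a), (b) and \eqref{race} give $|W_n|\ge c|W_1|(|\hat x_n|/|x_0|)^{\alpha_1}$ for $n\le T$. As $|W_n|\le C$, we obtain
\[|\hat x_n|\le C|x_0|^{1-\alpha/\alpha_1}\qquad(n\le T).\]
If some point survives at time $T$, then $|W_T|\asymp\ell$, and by (a) the density of $\hat x_T$ on $W_T$ is at most $Ce^{2\epsilon T}$. Applying \eqref{curve} to boundedly many pieces of $W_T$, we bound the conditional expectation of $\sum_{n<\hat\tau}|\hat x_n|^t$, off the discarded event, by
\[C(T+e^{2\epsilon T})\,|x_0|^{t(1-\alpha/\alpha_1)}.\]
This tends to $0$ with $x_0$ if $\epsilon$ was chosen small enough.

Since $t\le c_1$ and $R$ is arbitrary, with probability tending to $1$ the coupling does not fail and this sum is small. Then $|\hat x_n|$ is small up to time $\hat\tau$, and it tends to $0$ if $\hat\tau=\infty$. So $K$ is harmless, with any neighborhood $V$ whose closure lies in the interior of $\hat V$.

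\emph{Step 4: proof of (ii).} Take $t\in[-1,0)$ with $P(t)<0$, and fix $R$ large. Before $\hat\tau$ we have $|\hat x_n|^t\ge1$. So \eqref{curve} on $W_1$ gives
\[\p(\hat\tau>n)\le\tfrac14+C|x_0|^{-\alpha-1}e^{-2\epsilon n}.\]
Thus from any point $x$ the chain is stopped within $C\log(1/|x|)$ steps with probability at least $1/2$. It follows that $\hat\tau<\infty$ almost surely. It also follows that the expected number of visits to $\{e^{-j-1}<|x|\le e^{-j}\}$ before $\hat\tau$ is at most $Cj$.

The constants do not grow when $\delta$ decreases. The coupling therefore fails with probability at most $C\sum_{j\ge\log(1/\delta)-1}je^{-c_1j}$, which is less than $1/2$ for small $\delta$. Since $K$ is an attractor, accurate pseudo-orbits starting in $K$ never leave $\hat V$. So if $\theta_0\in K$, then $|\hat x_{\hat\tau}|>\delta$. The process then reaches $\{|x|\ge\delta/2\}$ with probability at least $1/2$, however small $x_0$ is.
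\end{proof}

\begin{thm}\label{t-chaos}
Suppose that $\mathcal R$ is the disjoint union of an inward set, possibly empty, and finitely many excited sets. Suppose that each of the latter is a hyperbolic equilibrium, a hyperbolic closed orbit, or a basic set with $\dim E^u=1$. Put $\tilde\kappa_\nu=0$ if $\nu$ is the SRB measure of one of these basic sets which is an attractor, and $\tilde\kappa_\nu=\kappa_\nu$ otherwise. Let
\[\Theta=\sup\{\alpha a_\nu-\tilde\kappa_\nu:\ \nu\text{ ergodic}\}.\]
Then the origin is asymptotically stable in probability if $\Theta<0$, and unstable in probability if $\Theta>0$.
\end{thm}

\begin{proof}
If $\Theta>0$, apply Theorem \ref{t-unst} or Lemma \ref{l-basic}(ii). If $\Theta<0$, each piece of $\mathcal R$ is inward or satisfies the assumptions of Lemma \ref{l-orbit} or Lemma \ref{l-basic}(i). Lemma \ref{l-glue} applies.
\end{proof}

\begin{rem}
A $C^1$-structurally stable flow satisfies Axiom A and has no cycles \cite{Ha}, and every basic set of a flow on $S^3$ has $\dim E^u=1$. So for $d\le4$ the hypothesis on the dynamics holds for all structurally stable direction flows. Adding $u|x|^{\gamma-1}x$ to every drift leaves the direction flow unchanged and adds $\alpha u$ to $\Theta$. Hence $\Theta=0$ for exactly one value of $u$.
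\end{rem}

\section{The case $\gamma\ge2\zeta-1$}

In this range the noise is not a small perturbation, and averaging does decide stability. The argument combines the classical methods of \cite{Kh,PP}. We include it to cover all exponents $\gamma,\zeta>1$. Put
\[\hat L^{(i)}=\tfrac12\mathrm{tr}(\hat\sigma\hat\sigma^*\nabla^2)+\mathbf 1_{\{\gamma=2\zeta-1\}}\hat b\cdot\nabla,\qquad\bar L=\sum_i\mu_i\hat L^{(i)}.\]
Suppose that $\sum_i\mu_i\hat\sigma\hat\sigma^*(\cdot,i)$ is positive definite on the sphere. Acting on functions of the direction, $\bar L$ generates an elliptic diffusion on the sphere, with invariant law $\mathfrak m$. Let $\lambda=\int\bar L\log|x|\,\d\mathfrak m$.

\begin{prop}\label{p-diff}
Assume (H2.1), (H2.2), $\gamma\ge2\zeta-1$ and this ellipticity. The origin is asymptotically stable in probability if $\lambda<0$, and unstable in probability if $\lambda\ge0$.
\end{prop}

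\begin{proof}
The Fredholm alternative and Schauder estimates give a $C^4$ function $\psi=\log|x|+\psi_0(x/|x|)$ with $\bar L\psi=\lambda|x|^{2\zeta-2}$. Since $x\cdot\nabla\psi=1$,
\[\bar Le^{p\psi}=\bigl(p\lambda+p^2v(x/|x|)\bigr)|x|^{2\zeta-2}e^{p\psi},\qquad c\le v\le C.\]
Suppose $|D^jV|\le C|x|^{p-j}$ for $1\le j\le4$, and put $\tilde V=V+G(\hat L^{(\cdot)}V)$. Then
\[\tilde V-V=O(|x|^{p+2\zeta-2}),\qquad\mathscr A\tilde V=\bar LV+O(|x|^{p+2\zeta-2+c_0}),\]
where $c_0>0$ does not depend on $p$. Fix a small $p\in(0,c_0)$. Take $V=e^{p\psi}$ if $\lambda<0$, and $V=-\psi-e^{p\psi}$ if $\lambda\ge0$. In both cases $\tilde V>0$ and $\mathscr A\tilde V\le-c|x|^{p+2\zeta-2}$ in a small punctured ball.

On the event that $X$ never leaves this ball, the supermartingale $\tilde V(X_t,\Lambda_t)$ converges and $\liminf|X_t|=0$. In the first case $\tilde V\asymp|x|^p$, which gives asymptotic stability. In the second case $\tilde V\to\infty$ at the origin, so this event has probability zero.
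\end{proof}

\section{Summary}

We found the stability threshold for nonlinear regime-switching diffusion processes with vanishing linearization, allowing state-dependent switching among countably many regimes. When the drift dominates, an outgoing motion of the averaged system destroys stability if its directional instability is smaller than $\alpha$ times its radial growth rate. For Morse--Smale direction flows with controllable noise and no neutral sink, there is no other obstruction. For hyperbolic flows with one unstable direction, the only further obstruction, off the threshold, is an attractor whose SRB measure has positive radial growth.

We have not determined the threshold for non-inward chaotic sets which are nonhyperbolic or have several unstable directions. The case $\Theta=0$ of Theorem \ref{t-chaos} and switching which is not strongly ergodic also remain open here. Some structural hypothesis is to be expected in any effective criterion: our class contains the homogeneous polynomial differential equations, whose stability is undecidable \cite{Ko,SLL}.

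\end{document}
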